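\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\newcommand{\1}{{\mathbf{1}}}

\begin{document}

\title[The spectral radius at a hard edge]{A telescoping proof of the exponential law for the spectral radius of hard edge random normal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seo proved that the spectral radius of a radially symmetric random normal matrix ensemble, confined to its droplet, has exponential fluctuations. We give a short proof that uses neither Laplace's method nor a limiting kernel. One inequality for log-concave weights places the gap probability between two products of Gaussian integrals, and these products telescope. The limit laws of the next largest moduli and a rate of convergence follow as well.
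\end{abstract}

\maketitle

\section{Introduction and results}

The spectral radius of a large random normal matrix is sensitive to the boundary condition. With a free boundary it has Gumbel fluctuations, as shown by Rider \cite{R03} for the Ginibre ensemble and by Chafa\"{\i} and P\'ech\'e \cite{CP} for a class of radial potentials. Seo \cite{Seo} found that if the eigenvalues are confined to the droplet, the fluctuations are exponential and of order $1/n$.

In this note we prove Seo's theorem again, in its full generality. The gap probability at the edge is a product of $n$ factors, one for each monomial. We do not determine the asymptotics of these factors. Instead we bound all of them, by one and the same inequality, in terms of the factors of a Gaussian model. In that model moving the wall amounts to shifting the index, so the product telescopes. The constant $\log 2$ in the scaling appears because a centered Gaussian variable is positive with probability $1/2$.

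\subsection{The random normal matrix ensemble}
Let $Q:\C\to\R$ be a continuous potential with $\liminf_{z\to\infty}Q(z)/\log|z|>2$. As in \cite{Seo}, we assume that
\begin{enumerate}
\item[(i)] $Q(z)=q(|z|)$, with $q$ smooth on $(0,\infty)$;
\item[(ii)] $Q$ is subharmonic in $\C$;
\item[(iii)] $\pa\bar\pa Q>0$ on the outer boundary of the droplet $S$.
\end{enumerate}
Here $\pa\bar\pa$ is a quarter of the Laplacian, and $S$ is defined below. The eigenvalues $z_1,\dots,z_n$ of the \emph{hard edge ensemble} have joint density
\begin{equation}\label{density}
\frac1{Z_n}\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^n e^{-nQ(z_j)}\1_S(z_j)
\end{equation}
on $\C^n$. We denote the $l$-th largest of their moduli by $|z|_n^{(l)}$, and the spectral radius by $|z|_n=|z|_n^{(1)}$.

\subsection{Droplets and potential theory}
The droplet $S$ is the support of the probability measure $\mu$ that minimizes $\iint\log|z-w|^{-1}d\mu(z)\,d\mu(w)+\int Q\,d\mu$. We need only its classical description \cite[Section IV.6]{ST}: under (i) and (ii) there are radii $0\le r_0<R_0$ such that
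\begin{equation}\label{droplet}
S=\{r_0\le|z|\le R_0\},\qquad R_0\,q'(R_0)=2.
\end{equation}
We put $\delta=\pa\bar\pa Q(R_0)$, which is positive by (iii).

\subsection{Main results}
The following three statements are due to Seo \cite{Seo}, with the same numbering. The second is the main one.

\begin{thm}\label{thm:power}
If $Q(z)=|z|^{2d}$ with $d>0$, then, uniformly for $\xi\le0$,
\[
\lim_{n\to\infty}\P\big[nd\,(d^{\frac1{2d}}|z|_n-1)\log4\le\xi\big]=e^\xi.
\]
\end{thm}

\begin{thm}\label{thm:radial}
Assume \textup{(i)--(iii)} and set $\omega_n=R_0n\delta\,(|z|_n-R_0)\log4$. Then, uniformly for $\xi\le0$,
\[
\lim_{n\to\infty}\P[\omega_n\le\xi]=e^{\xi}.
\]
\end{thm}

\begin{thm}\label{thm:order}
Assume \textup{(i)--(iii)}. For every $l\ge1$ and $\xi\le0$,
\[
\lim_{n\to\infty}\P\big[R_0n\delta\,(|z|_n^{(l)}-R_0)\log4\le\xi\big]
=e^\xi\sum_{j=0}^{l-1}\frac{(-\xi)^j}{j!}.
\]
\end{thm}

Theorem \ref{thm:power} is the case $R_0=d^{-1/(2d)}$, $R_0^2\delta=d$ of Theorem \ref{thm:radial} and needs no separate proof.

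\subsection{Gap probabilities}
We measure depth inside the droplet by the variable $t$ given by $r=|z|=R_0e^{-t/2}$. It ranges over $[0,L)$, where $L=2\log(R_0/r_0)\in(0,\infty]$. Set
\[
W(t)=q(R_0e^{-t/2})+t.
\]
Then $W'=1-rq'(r)/2$ and $W''=r^2\,\pa\bar\pa Q(r)$. By (ii) and \eqref{droplet},
\begin{equation}\label{W}
W\text{ is convex},\qquad W'(0)=0,\qquad a:=W''(0)=R_0^2\delta>0.
\end{equation}
For $x\ge0$ and an integrable weight $f\ge0$ on $[0,\infty)$, write
\[
p_x(f)=\int_0^xf\Big/\int_0^\infty f .
\]
The weights attached to the ensemble are the log-concave functions
\[
f_k(t)=e^{kt-nW(t)}\1_{[0,L)}(t),\qquad 0\le k\le n-1.
\]
Let $N(x)$ be the number of eigenvalues with $|z_j|>R_0e^{-x/2}$. The next lemma is Kostlan's observation \cite{Ko}, and we include its proof.

\begin{lem}\label{lem:kostlan}
$N(x)$ is distributed as a sum of independent Bernoulli variables with means $p_x(f_0),\dots,p_x(f_{n-1})$. In particular,
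\begin{equation}\label{gap}
\P[N(x)=0]=\prod_{k=0}^{n-1}\big(1-p_x(f_k)\big).
\end{equation}
\end{lem}

\begin{proof}
Expand the Vandermonde determinant in \eqref{density} and its conjugate as sums over permutations. The cross terms vanish on integrating over the angles. Hence, for bounded measurable $h$,
\[
\E\prod_{j=1}^nh(|z_j|)=\prod_{j=0}^{n-1}
\frac{\int_{r_0}^{R_0}h(r)\,r^{2j+1}e^{-nq(r)}\,dr}{\int_{r_0}^{R_0}r^{2j+1}e^{-nq(r)}\,dr}.
\]
In the variable $t$, the measure $r^{2j+1}e^{-nq(r)}dr$ is a constant multiple of $f_{n-1-j}(t)\,dt$. Taking $h=u>0$ for $r>R_0e^{-x/2}$ and $h=1$ otherwise, we get $\E\,u^{N(x)}=\prod_k\big(1-p_x(f_k)+u\,p_x(f_k)\big)$.
\end{proof}

\subsection{Comments and related works}
\subsubsection{}
The proof in \cite{Seo} also starts from \eqref{gap}. It separates the $\sqrt n\log n$ highest degrees from the others. For each high degree it locates a critical point and applies Laplace's method, with errors uniform in the degree, and it sums the results as a Riemann sum. A second estimate removes the low degrees. Power potentials are treated by the Berry--Esseen theorem and an Edgeworth expansion. None of these steps occurs below. Their place is taken by Lemmas \ref{lem:gauss} and \ref{lem:compare}, which rest on inequalities valid for every $n$ and every degree.

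\subsubsection{}
The closest later work is that of Garc\'{\i}a-Zelada \cite{GZ}, who obtains exponential fluctuations for a wider class of radial hard edges, with little regularity, by first finding the limiting kernel at the edge. Byun and Seo \cite{BS} treat thin annular droplets through the rescaled one-point function. For the limiting kernel in the present setting, see Ameur \cite{Am}, and see Cronvall and Wennman \cite{CW} for potentials without symmetry. Our argument is confined to the moduli in the radial case, and it avoids this scaling limit altogether.

\subsubsection{}
The tools we use are classical. The Gaussian weights of Section \ref{sec:gauss} are those of the plasma on a cylinder, solved by Choquard, Forrester and Smith \cite{CFS}. That a translation along the cylinder shifts their index is familiar from Laughlin's flux argument \cite{La}. Our telescoping sum is a discrete counterpart of the identity $\int_0^\infty(\log\Phi)'=\log2$ used in \cite{Seo}, where $\Phi$ is the standard normal distribution function. Lemma \ref{lem:compare} is a localized form of the fact that a monotone likelihood ratio implies stochastic ordering \cite{Le}. The contribution of this note is to combine them into a two-sided bound for the gap probability.

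\section{The Gaussian model}\label{sec:gauss}

We first replace $W$ by a parabola. For $b>0$ let
\[
g_{k,b}(t)=e^{kt-nbt^2/2}\quad(t\ge0),\qquad
G_b(x)=\prod_{k=0}^{n-1}\big(1-p_x(g_{k,b})\big).
\]

\begin{lem}\label{lem:gauss}
For $x\ge0$ and $m=nbx$,
\begin{equation}\label{telescope}
\Phi\Big(-\frac{m+1}{\sqrt{nb}}\Big)^{m}\le G_b(x)\le\Big(2\,\Phi\big(\sqrt{n/b}\,\big)\Big)^{-m}.
\end{equation}
If $x=x_n$ and $nx_n\to y<\infty$, then $G_b(x_n)\to2^{-by}$ and $\max_kp_{x_n}(g_{k,b})\to0$.
\end{lem}

\begin{proof}
Put $\psi(s)=\log\Phi(s/\sqrt{nb})<0$. This function is concave, because $\Phi(s)/\Phi'(s)=\int_0^\infty e^{su-u^2/2}du$ increases with $s$. Completing the square gives
\[
-\log\big(1-p_x(g_{k,b})\big)=\psi(k)-\psi(k-m).
\]
The chords of $\psi$ over $[k-m-1,k-m]$, $[k-m,k]$ and $[k,k+1]$ have decreasing slopes, so
\[
m\big(\psi(k+1)-\psi(k)\big)\le\psi(k)-\psi(k-m)\le m\big(\psi(k-m)-\psi(k-m-1)\big).
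\]
Both outer expressions telescope when summed over $0\le k\le n-1$. Thus
\[
m\big(\psi(n)-\psi(0)\big)\le-\log G_b(x)\le-m\,\psi(-m-1),
\]
which is \eqref{telescope}. If $m\to by$, both bounds in \eqref{telescope} tend to $2^{-by}$, since $\Phi(0)=1/2$ and $\Phi(\infty)=1$. Finally, concavity gives $\psi(k)-\psi(k-m)\le\psi(0)-\psi(-m)\to0$.
\end{proof}

\section{Universality by comparison}

The function $W$ is close to a parabola only near $0$. The following lemma shows that this is enough. Its error term is unchanged when $f$ is multiplied by $e^{kt}$, and this is why all degrees can be treated together.

\begin{lem}\label{lem:compare}
Let $0\le x\le\eta$ with $\eta>0$, and let $f,g$ be integrable weights on $[0,\infty)$ that are positive on $[0,3\eta]$. If $f$ is log-concave on $[0,\infty)$ and $g/f$ is nondecreasing on $[0,3\eta]$, then
\[
p_x(g)\le p_x(f)+\frac{f(\eta)f(3\eta)}{f(2\eta)^2}.
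\]
\end{lem}

\begin{proof}
Multiply $g$ by a constant so that $g(x)=f(x)$. Then $g\le f$ on $[0,x]$ and $g\ge f$ on $[x,3\eta]$, whence
\[
p_x(g)\le\frac{\int_0^xg}{\int_0^xg+\int_x^{3\eta}g}
\le\frac{\int_0^xf}{\int_0^{3\eta}f}
=p_x(f)+\frac{\int_0^xf}{\int_0^{3\eta}f}\cdot\frac{\int_{3\eta}^\infty f}{\int_0^\infty f}.
\]
By log-concavity, $f(t+\eta)/f(t)$ is nonincreasing on the interval where $f>0$. Therefore
\[
f(t)\le\frac{f(\eta)}{f(2\eta)}\,f(t+\eta)\quad(t\le\eta),\qquad
f(t+\eta)\le\frac{f(3\eta)}{f(2\eta)}\,f(t)\quad(t\ge2\eta).
\]
Integrating these over $[0,x]$ and $[2\eta,\infty)$ respectively, we bound the two quotients of integrals in the last product by $f(\eta)/f(2\eta)$ and $f(3\eta)/f(2\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
Fix $0<b<a<c$ and choose $0<\eta<L/3$ such that $b\le W''\le c$ on $[0,3\eta]$. Since $W'(0)=0$, both ratios
\[
g_{k,b}/f_k=e^{n(W-bt^2/2)},\qquad f_k/g_{k,c}=e^{n(ct^2/2-W)}
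\]
are nondecreasing on $[0,3\eta]$. Both denominators are log-concave, and their logarithms have second derivative at most $-nb$ on $[0,3\eta]$. So for either pair, the error term in Lemma \ref{lem:compare} is at most $\theta:=e^{-nb\eta^2}$. We obtain, for all $k$ and all $0\le x\le\eta$,
\begin{equation}\label{factors}
p_x(g_{k,b})-\theta\le p_x(f_k)\le p_x(g_{k,c})+\theta.
\end{equation}
If $u_k,v_k\in[0,1]$ and $u_k\le v_k+\theta$ for $0\le k\le n-1$, then $\prod u_k\le\prod v_k+n\theta$, as one sees by changing one factor at a time. Hence \eqref{gap} and \eqref{factors} give
\begin{equation}\label{sandwich}
G_c(x)-n\theta\le\P[N(x)=0]\le G_b(x)+n\theta .
\end{equation}

Now fix $\xi\le0$. For large $n$ the event $\omega_n\le\xi$ is the event $N(x_n)=0$, where
\begin{equation}\label{xn}
x_n=-2\log\Big(1+\frac{\xi}{na\log4}\Big),\qquad nx_n\to\frac{-\xi}{a\log2}.
\end{equation}
As $n\theta\to0$, Lemma \ref{lem:gauss} and \eqref{sandwich} yield
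\[
e^{c\xi/a}\le\liminf_{n\to\infty}\P[\omega_n\le\xi]\le\limsup_{n\to\infty}\P[\omega_n\le\xi]\le e^{b\xi/a}.
\]
Let $b,c\to a$. The convergence is uniform in $\xi$, because distribution functions that converge pointwise to a continuous distribution function converge uniformly.
\end{proof}

\begin{rmk*}
Although it is not needed for the theorems, the same inequalities give a rate:
\[
\sup_{\xi\le0}\big|\P[\omega_n\le\xi]-e^\xi\big|=O\Big(\sqrt{\tfrac{\log n}{n}}\Big).
\]
Let $K>0$ bound $|W'''|$ near $0$, and take $\eta=2\sqrt{\log n/(an)}$, $b=a-3K\eta$ and $c=a+3K\eta$. For large $n$ we have $b\ge a/2$, so $n\theta\le1/n$. If $-\log n\le\xi\le0$, then $x_n\le\eta$, and both $m=nbx_n$ and $m=ncx_n$ satisfy $m\log2=|\xi|(1+O(\eta))$. By \eqref{telescope}, the logarithms of $G_b(x_n)$ and $G_c(x_n)$ are $\xi+O(\eta(1+\xi^2))$. Since $\eta\log^2n\to0$ and $(1+\xi^2)e^\xi$ is bounded for $\xi\le0$, \eqref{sandwich} gives $\P[\omega_n\le\xi]=e^\xi+O(\eta)$ in this range. For $\xi<-\log n$, both distribution functions are $O(\eta)$ by monotonicity.
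\end{rmk*}

\section{Order statistics}

As in \cite{R04,Seo}, the next largest moduli are obtained from the law of the number of eigenvalues near the edge.

\begin{proof}[Proof of Theorem \ref{thm:order}]
With $x_n$ as in \eqref{xn}, the probability in question is $\P[N(x_n)\le l-1]$. Write $p_k=p_{x_n}(f_k)$. By \eqref{factors}, with $b,c,\eta$ fixed, and Lemma \ref{lem:gauss}, we have $\max_kp_k\to0$. By Theorem \ref{thm:radial} and \eqref{gap}, $\sum_k\log(1-p_k)\to\xi$. Together these give $\sum_kp_k\to-\xi$. Lemma \ref{lem:kostlan} and the Poisson limit theorem for independent Bernoulli variables now show that $N(x_n)$ converges in law to a Poisson variable with mean $-\xi$.
\end{proof}

\end{document}
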